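\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\partial}
\newcommand{\Dc}{\mathcal D}
\begin{document}
\title{Rational solitons on the plane wave background for the $(1+D)$ $|\phi|^4$-model: all degrees and all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for $D\ge2$ the $(1+D)$ cubic Klein-Gordon equation has a nonsingular localized rational soliton on the plane wave background, of any degree, if and only if $D=2$ and the coupling is negative. Every such soliton moves with the speed of light and comes from a rogue wave of the nonlinear Schr\"odinger equation.
\end{abstract}

\section{Introduction}

The nonlinear Klein-Gordon equation with a cubic term is a basic model of field theory and of nonlinear waves. It is not integrable, and in several dimensions most of its exact solutions come from reductions to simpler equations. Thus Tajiri \cite{Tajiri} reduced it to the one-dimensional nonlinear Schr\"odinger (NLS) equation and carried over the $N$-soliton solutions. Yurova and Yurov \cite{YY} substituted a rational ansatz directly, and found a nonsingular soliton on the plane wave background in $(1+2)$ dimensions.

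We study the same model,
\begin{equation}
\dd_\mu\dd^\mu\phi+m^2\phi+\lambda|\phi|^2\phi=0,\qquad \lambda\ne0,
\label{kg}
\end{equation}
in the Minkowski space of signature $(+,-,\dots,-)$ with $D\ge2$ space dimensions. The soliton of \cite{YY} has $D=2$, $\lambda<0$ and a quadratic denominator. Its authors conjectured that similar solitons exist for $D>2$. For $\lambda>0$ they reported only singular solutions.

We settle both questions, for denominators of arbitrary degree. The conjecture is false for every $D>2$, and positive coupling is impossible for every $D\ge2$. In the remaining case all rational solitons arise from the NLS reduction, although no symmetry is assumed of them.

The reduction itself is known, and so are the rational solutions of the NLS equation \cite{Per,AAS,OY}. What is new is that there is nothing else. The proof examines the complex poles of the solution. The use of poles goes back to \cite{AMM}, and the Laurent expansions are those of the Painlev\'e test \cite{WTC}. We also use Gauss norms, a standard tool of non-archimedean analysis \cite{Berk}.

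\section{Equations}

We write $\Box=\dd_\mu\dd^\mu$ and $t=x^0$, and extend the Minkowski product $a\cdot b$ bilinearly to complex vectors. Following \cite{YY}, up to an overall sign, we put
\begin{equation}
\phi=Be^{is\cdot x}u,\qquad u=1+\frac{P_1}{P_2},\qquad \deg P_1<\deg P_2 .
\label{ansatz}
\end{equation}
Here $B>0$, the wave vector $s\neq0$ is real, $P_1\ne0$ is a complex polynomial and $P_2$ is a real one. We call (\ref{ansatz}) a \emph{rational soliton} if it solves (\ref{kg}) and

(i) $P_2>0$ for all real $x$;

(ii) the highest homogeneous part of $P_2$ has no real zeros with $t=0$ other than $x=0$.

\noindent For a quadratic $P_2$ satisfying (i), condition (ii) says that the level surfaces at fixed $t$ are closed. So these are the conditions of \cite{YY}.

By a \emph{rational rogue wave} we mean a solution $\psi=1+p_1/p_2$ of
\begin{equation}
i\psi_T+\psi_{XX}+(|\psi|^2-1)\psi=0
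\label{nls}
\end{equation}
with polynomials $p_1\neq0$ and $p_2>0$ such that $\deg p_1<\deg p_2$ and the highest part of $p_2$ is positive definite. Our aim is the following statement, in which $\kappa=\lambda B^2$.

\medskip\noindent{\bf Theorem.} {\it Let $D\ge2$. Rational solitons exist if and only if $D=2$ and $\lambda<0$. In that case they are exactly the functions
\begin{equation}
\phi=Be^{is\cdot x}\,\psi\Big(\sqrt{-\kappa}\;n\cdot x,\ \frac{\kappa\,\eta\cdot x}{2\,s\cdot\eta}\Big),
\label{all}
\end{equation}
where $\psi$ is a rational rogue wave and the real vectors $s,\eta,n$ satisfy
$$s^2=m^2+\kappa,\quad \eta^2=0,\quad s\cdot\eta\ne0,\quad n^2=-1,\quad n\cdot\eta=n\cdot s=0.$$}

Substitution of (\ref{ansatz}) into (\ref{kg}) gives $s^2=m^2+\kappa$, since $u\to1$ in generic directions. With $v$ the rational function conjugate to $u$, there remains
\begin{equation}
\Box u+2is\cdot\dd u+\kappa(uv-1)u=0,\qquad \Box v-2is\cdot\dd v+\kappa(uv-1)v=0 .
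\label{uv}
\end{equation}
These identities hold for complex $x$ too. We write $u=P/Q$, $v=\bar P/Q$, where $Q$ is real and $P,\bar P,Q$ have no common factor. Then (i) and (ii) hold for $Q$. The three polynomials have the same highest part $Q_N$, of degree $N$. Where $u=e^{a+ib}$ and $v=e^{a-ib}$, the system reads
\begin{equation}
\begin{array}{l}
\Box a+(\dd a)^2-(\dd b)^2-2s\cdot\dd b+\kappa(e^{2a}-1)=0,\\[2pt]
\Box b+2\,\dd a\cdot\dd b+2s\cdot\dd a=0 .
\end{array}
\label{ab}
\end{equation}
Expand $b=b_{-1}+b_{-2}+\dots$ in homogeneous rational functions, and likewise $a$. The leading orders of (\ref{ab}) give
\begin{equation}
\kappa(uv-1)=2s\cdot\dd b_{-1}+\dots,\qquad \Box_Gb_{-1}=0,
\label{sound}
\end{equation}
where $\Box_G=G^{\mu\nu}\dd_\mu\dd_\nu$ and $G^{\mu\nu}=g^{\mu\nu}+2s^\mu s^\nu/\kappa$.

Two systems of ordinary equations will appear as limits of (\ref{uv}). In both, $U$ and $V$ are nonzero rational functions of $\zeta$, and $W=VU'-UV'$. The first is
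\begin{equation}
AU''+2iSU'+\kappa(UV-1)U=0,\qquad AV''-2iSV'+\kappa(UV-1)V=0,
\label{ode1}
\end{equation}
with $(A,S)\ne(0,0)$ and $\rho=UV\to1$ at infinity. Its first integrals are
$$AW+2iS(\rho-1)=0,\qquad 2AU'V'+\kappa(\rho-1)^2=0 .$$
If $\rho\equiv1$, then $U$ and $V$ are constant. Otherwise $A\neq0$, and $\rho'^2=W^2+4\rho U'V'$ gives $A^2\rho'^2=-(\rho-1)^2(4S^2+2\kappa A\rho)$. Since $\rho'/(\rho-1)\to0$, we get $\kappa A+2S^2=0$, and then $\rho-1=-2A/(\kappa(\zeta-\zeta_0)^2)$. The first integral containing $W$ determines $U/V$. So, up to $(U,V)\to(cU,V/c)$, either $U=V=1$ or
\begin{equation}
\kappa A+2S^2=0,\qquad U=1-\frac{2iS}{\kappa(\zeta-\zeta_0)},\qquad V=1+\frac{2iS}{\kappa(\zeta-\zeta_0)} .
\label{sol1}
\end{equation}

The second system, with $c\neq0$, is
\begin{equation}
\zeta U''+(p+q)U'=(cUV+c')U,\qquad \zeta V''+(p-q)V'=(cUV+c')V .
\label{ode2}
\end{equation}
It implies
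\begin{equation}
\zeta W'+pW+q(UV)'=0 .
\label{wr}
\end{equation}
Let $U$ or $V$ have a pole at $\zeta_0\ne0$. The two pole orders satisfy $\alpha+\beta=2$ and $\alpha(\alpha+1)=\beta(\beta+1)$, so both equal 1. The first two Laurent coefficients give
\begin{equation}
cUV=\frac{2\zeta_0}{(\zeta-\zeta_0)^2}+\frac{4-2p}{3(\zeta-\zeta_0)}+\dots
\label{laur}
\end{equation}
By (\ref{wr}), $q\zeta^{p-1}(UV)'$ is a derivative and has no residue. Hence such a pole requires
\begin{equation}
q(p-1)(p-2)=0 .
\label{res}
\end{equation}

\section{Poles at infinity}

\subsection{Sizes and discs}

Choose linear coordinates $x=(\tau,y)$ with $Q_N(e)\ne0$, where $e=\dd_\tau$. Give $\tau$ the weight 1 and $y_i$ weights $w_i\ge1$, so that $P$ and $Q$ have the same part of highest weight and it contains $\tau^N$. All weights are 1 unless we say otherwise.

After the substitution $y_i\to R^{w_i}y_i$, an algebraic function $f(y)$ has a Puiseux expansion in decreasing real powers of $R$, which may be differentiated termwise. We call the leading power its \emph{size} $\|f\|$. Thus $\|\dd f/\dd y_i\|\le R^{-w_i}\|f\|$. The symbols $O$, $o$ and $\approx$ refer to sizes. A \emph{root} is a zero or a pole $\tau=f(y)$ of $u$ or $v$. Its size is at most $R$.

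The \emph{disc} with centre $f$ and radius $\|\varrho\|\le R$ consists of all $f'$ with $\|f'-f\|\le\|\varrho\|$. Put $\tau=f+\varrho\zeta$. A rational function $F$ of $\tau$ then has a leading term $\mu(y)\tilde F(\zeta)$ with $\tilde F$ rational, and $\|\mu\|$ is its size on the disc. This is the Gauss norm. It is multiplicative and continuous in the radius, and $\dd_\zeta$ does not increase it. On slightly larger discs $F$ behaves as $\tilde F$ does at $\zeta=\infty$. With $k=d(\tau-f)$, the chain rule gives
\begin{equation}
\Box=\frac{k^2}{\varrho^2}\,\dd_\zeta^2+O\Big(\frac1{R\varrho}\Big),\qquad
s\cdot\dd=\frac{s\cdot k}{\varrho}\,\dd_\zeta+O\Big(\frac1R\Big),
\label{ops}
\end{equation}
where the remainders are operators that multiply sizes by at most the amounts shown.

The \emph{critical disc} of a root $f$ has centre $f$ and radius
$$\ell=\max\big(\|k^2\|^{1/2},\ \|s\cdot k\|,\ R^{-1}\big).$$
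We call it \emph{regular} if $\ell>R^{-1}$. Moving the centre inside the disc changes $k$ by $O(\ell/R)$ and does not change $\ell$. So two critical discs are equal or disjoint. By (\ref{uv}) and (\ref{ops}), $\|uv-1\|<1$ on all larger concentric discs. Hence on a critical disc
\begin{equation}
u\approx\mu U(\zeta),\qquad v\approx\mu^{-1}V(\zeta),\qquad UV\to1\quad(\zeta\to\infty).
\label{crit}
\end{equation}

\medskip\noindent{\bf (A)} {\it On a regular disc $k^2\approx-2(s\cdot k)^2/\kappa$, and $U,V$ are given by (\ref{sol1}) with $S\approx s\cdot k/\varrho$.}

\medskip
Indeed, by (\ref{ops}) the pair $U,V$ solves (\ref{ode1}). We must exclude $U=V=1$. In that case shrink the disc around the root until one of $u/\mu-1$ and $\mu v-1$ first reaches size 1. There its leading term is a nonzero rational function vanishing at infinity, and $\|uv\|\le1$. The radius is now less than $\ell$, so the explicit terms of (\ref{ops}) dominate in (\ref{uv}). The leading term therefore solves $AF''\pm2iSF'=0$ for some $(A,S)\ne(0,0)$. But the rational solutions of this equation are polynomials. This proves (A).

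For a critical disc $\Dc$, let $u_\Dc$ be the product of the factors $(\tau-f)^{\pm1}$ of $u$ whose roots lie in $\Dc$, and define $v_\Dc$ likewise. Then $u=\prod u_\Dc$. Call $\Dc$ \emph{neutral} if $u_\Dc$ and $v_\Dc$ have degree zero in $\tau$. Expanding in $1/(\tau-f)$, we see that then $u_\Dc$ and $v_\Dc$ are $1+o(1)$ on any disc strictly containing $\Dc$ or disjoint from it. By (A) a regular disc is neutral, and on such discs
\begin{equation}
\log u_\Dc\approx-\log v_\Dc\approx-\frac{2i}{\kappa}\,\frac{s\cdot k}{\tau-f}.
\label{dipole}
\end{equation}

\subsection{The cone $Q_N=0$}

Let $C$ be an irreducible component of the complex cone $Q_N=0$. Near a generic point write it as $\xi\equiv\tau-f(y)=0$, and put $k=d\xi$, $H_{\mu\nu}=\dd_\mu\dd_\nu\xi$. Note that $He=Hx=0$.

\medskip\noindent{\bf (B)} {\it Either $k^2\ne0$, $G(k,k)=0$ and ${\rm tr}\,GH=0$ (first kind), or $k^2=s\cdot k=0$ (second kind).}

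\medskip
Suppose $C$ is not of the second kind. Then all roots with leading term $f$ have regular discs, of radius 1. Let there be $M\ge1$ such discs. By (A), $G(k,k)=0$, so $k^2$ and $s\cdot k$ are both nonzero. By (\ref{dipole}), $b_{-1}$ has a simple pole $\alpha/\xi$ on $C$, with $\alpha=-2M\,s\cdot k/\kappa$. The coefficient of $\xi^{-2}$ in $\Box_Gb_{-1}=0$ gives
$$2G(k,\dd\alpha)+\alpha\,{\rm tr}\,GH=0.$$
Differentiating $G(k,k)=0$ gives $HGk=0$, so the first term vanishes. This proves (B).

\medskip\noindent{\bf (C)} {\it The rank of $H$ is at least $D-2$.}

\medskip
This follows from (ii) alone. Write $x=(t,{\bf x})$, let $|\cdot|$ be the Hermitian norm, and minimize on $C$ the function
$$\Psi_\epsilon=\frac{|t|^2+|{\rm Im}\,{\bf x}|^2}{|{\rm Re}\,{\bf x}|^2}+(|x|^2-1)^2-{\rm Re}\,(\epsilon_\mu x^\mu),$$
where $\epsilon\in\mathbb C^{D+1}$ is small. By (ii) the first term has a positive minimum $c$ on $C$. So a minimizer exists, close to the compact set where this term equals $c$ and $|x|=1$. Write $d\Psi_\epsilon={\rm Re}(k'_\mu dx^\mu)$ at the minimizer. The spatial part of $k'$ is close to $-2(c\,{\rm Re}\,{\bf x}+i\,{\rm Im}\,{\bf x})/|{\rm Re}\,{\bf x}|^2$, so $k'\ne0$.

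The tangent cone of $C$ at any point is a complex cone of codimension one \cite{Whitney}. At the minimizer $d\Psi_\epsilon\ge0$ on it, so it is the hyperplane $k'=0$. Thus the minimizer determines $\epsilon$ up to one complex parameter. The singular points of $C$ have complex dimension at most $D-1$. Hence the $\epsilon$ with a singular minimizer lie in a semialgebraic set of real dimension at most $2D$. We take $\epsilon$ outside this set.

The real spatial vectors ${\bf p}$ with $k'({\bf p})=0$ form a space of dimension at least $D-2$, and are nearly orthogonal to ${\rm Re}\,{\bf x}$. The second derivative of $\Psi_\epsilon$ along them is therefore close to $-2c|{\bf p}|^2/|{\rm Re}\,{\bf x}|^2<0$. At a minimum, the curvature of $C$ must compensate for this. So a complex multiple of the second fundamental form of $C$ has positive definite real part on this space, and is nondegenerate there. The second fundamental form is $H$ restricted to the tangent space, and its rank can only be larger at generic points. This proves (C).

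\medskip\noindent{\bf (D)} {\it If $D>2$, then $s$ is timelike, and in its rest frame $Q_N={\rm const}\cdot({\bf x}^2)^{N/2}$. If $D=2$, the cone consists of pairs of non-real conjugate planes. Planes of the second kind occur only for timelike $s$, and in its rest frame they are $x^1\pm ix^2=0$.}

\medskip
Let $C$ be of the first kind and suppose $H\ne0$. Differentiating $HGk=0$ gives $(Gk)^\mu\dd_\mu H=-HGH$. Applying $(Gk)^\mu\dd_\mu$ repeatedly to ${\rm tr}\,GH=0$, we see that $HG$ is nilpotent. We claim that there is a covector $k'\ne0$ with $k'(x)=0$ and $Gk'\in\mathbb Cx$.

If $Gk\in\mathbb Cx$, take $k'=k$. Otherwise $e,x,Gk$ are independent, and by (C) they span $\ker H$. Nilpotency gives $k''\ne0$ in the image of $H$ with $HGk''=0$. Thus $k''$ annihilates $e,x,Gk$, and $Gk''=\alpha x+\beta Gk+\gamma e$. Applying $k$ gives $\gamma=0$. Now take $k'=k''-\beta k$, which is nonzero because $k(e)=1$ and $k''(e)=0$.

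The rank of $G$ is at least $D$. If it equals $D$, then $k'\in\ker G$ or $x\in{\rm Im}\,G$. Either way $C$ is a hyperplane, contrary to $H\ne0$. If $G$ is invertible, then $C$ is the quadric $F\equiv G^{-1}(x,x)=0$. But $\Box_G\log F=(2D-2)/F$ has a pole, which means ${\rm tr}\,GH\ne0$. So components of the first kind are hyperplanes, and by (C) they occur only for $D=2$.

Let $C$ be of the second kind and $D>2$. Then $H\neq0$, so the vectors $s$ and $k$ are independent. Together with $x$ they are tangent to $C$ and lie in $\ker H$. By (C), $x=\alpha s+\beta k$. Hence $s\cdot x=\alpha s^2$ and $x^2=\alpha^2s^2$. If $s^2=0$, then $C$ is the hyperplane $s\cdot x=0$, which is excluded. So $C$ is the quadric $s^2x^2=(s\cdot x)^2$. For spacelike $s$ it contains real 2-planes, contrary to (ii).

Finally let $D=2$. The equations $k^2=s\cdot k=0$ have at most two solutions up to scale, and these are real unless $s$ is timelike. Real planes are excluded by (ii), and $Q_N$ is real. This proves (D).

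\section{$D>2$: no solutions}

By (D) we may assume $s\cdot\dd=\omega\dd_t$ with $\omega\ne0$, and $Q_N=\sigma^{N/2}$ with $\sigma={\bf x}^2$. Put $\tau=x^D$ and ${\bf x}'=(x^1,\dots,x^{D-1})$. Give ${\bf x}'$ the weight 1, and give $t$ an irrational weight $w$ with $1<w<N/(N-1)$. Then $\sigma^{N/2}$ remains the highest part of $P$ and $Q$.

The terms of an expansion now have the form $t^\gamma f_l({\bf x}')$, with $f_l$ homogeneous of degree $l$. The size $R^{l+\gamma w}$ determines both rational numbers $l$ and $\gamma$. So the operator $\vartheta=\sum_{i<D}x^i\dd_i$ acts on a leading term as multiplication by $l$.

The roots form two groups, $\tau\approx\pm\sqrt{-{\bf x}'^2}$. Near each we use $\sigma$ in place of $\tau$, which multiplies radii by $R$. In the coordinates $(\sigma,t,{\bf x}')$,
\begin{equation}
\Box=-4\big[\sigma\dd_\sigma^2+(D/2+\vartheta)\dd_\sigma\big]+\dd_t^2-\Delta' .
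\label{box}
\end{equation}
A root is $\sigma=\chi(t,{\bf x}')$ with $\|\chi\|<R^2$. On it $(\dd(\sigma-\chi))^2$ equals
$$E=\chi_t^2-4(\chi-\vartheta\chi)-(\nabla'\chi)^2 .$$
By (A), either its disc is regular and $\|E\|=\|\chi_t\|^2>1$, or else $\|E\|,\|\chi_t\|\le1$ and the disc has radius 1.

If $\|\chi\|\le R$, then $\|\chi_t\|<1$ and the disc is not regular. Let $\|\chi\|>R$ and $\chi\approx t^\gamma f_l$. Then $l=1$, since otherwise $\|E\|=\|\chi\|>\max(1,\|\chi_t\|^2)$. So $\gamma>0$. In fact $\gamma\ge1/N$, because $\chi$ is algebraic of degree at most $N$. By the choice of $w$ we get $\|\chi_t\|>1$, and the disc is regular.

\subsection{The discs that are not regular}

On such a disc put $\zeta=\sigma-\chi-E/4$. Then $\dd_t=o(1)$, and (\ref{box}) becomes
\begin{equation}
\Box=-4\big[\zeta\dd_\zeta^2+(D/2+\vartheta)\dd_\zeta\big]+o(1),
\label{box2}
\end{equation}
with $\vartheta$ taken at fixed $\zeta$. So $U,V$ in (\ref{crit}) solve (\ref{ode2}) with $p=D/2$ and $c=-c'=\kappa/4$, where $q$ is the degree of $\mu$ in ${\bf x}'$.

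Let $U$ grow as $\zeta^\alpha$ at infinity. Then $W=2\alpha/\zeta+\dots$, and (\ref{wr}) gives $\alpha(D-2)=0$. So all critical discs are neutral. It follows that $u\approx u_\Dc$ on each of them, and we may take $\mu=1$, $q=0$ and $U,V\to1$.

Now (\ref{wr}) gives $W=J\zeta^{-D/2}$. Suppose $J\ne0$. By (\ref{ode2}), $UV$ has at most a simple pole at $\zeta=0$. So $W=UV(\log U/V)'$ has at most a double pole there. This forces $D=4$ and a nonzero residue of $UV$ at 0. All other residues of $UV$ vanish by (\ref{laur}). But (\ref{ode2}) shows that $UV-1$ decays at least as $\zeta^{-2}$, a contradiction.

Hence $J=0$ and $U=V$. If $U\not\equiv1$, the right side of (\ref{ode2}) decays at infinity as $U-1$, and the left side decays faster. Thus $U=V=1$: on every disc that is not regular, $u$ and $v$ are $1+o(1)$.

\subsection{There are no regular discs}

Suppose there are some, and let $\varrho>R$ be the largest value of $\|\chi\|$. Consider the disc with centre $\sigma=0$ and radius $\varrho$ that contains such a root. Let $\chi_j\approx t^\gamma f_1^{(j)}$ be the centres of the critical discs in it with $\|\chi_j\|=\varrho$. By (\ref{dipole}) they give
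$$b\approx\frac{2\omega\gamma}{\kappa t}\sum_j\frac{\chi_j}{\sigma-\chi_j},$$
and all other discs contribute less.

On this disc $\Box=O(1/\varrho)$ and $\dd_t=O(R^{-w})$. The first equation (\ref{ab}) gives $\|a\|\le\max(R^{-w}\|b\|,\|b\|^2/\varrho)$. Since $\varrho<R^2$, the second gives $\Box b=o(b/\varrho)$. However, $\vartheta\chi_j\approx\chi_j$, and so
$$\big[\sigma\dd_\sigma^2+(D/2+\vartheta)\dd_\sigma\big]\sum_j\frac{\chi_j}{\sigma-\chi_j}\approx\Big(1-\frac D2\Big)\sum_j\frac{\chi_j}{(\sigma-\chi_j)^2}\ne0 .$$
This is a contradiction.

\subsection{The second order}

We now know that $u_\Dc-1$ and $v_\Dc-1$ have size less than 1 on $\Dc$, for every critical disc. Choose the disc on which the larger of the two sizes is greatest, and call this size $\varepsilon$. The other discs contribute less than $\varepsilon$ there. So $\max(\|a\|,\|b\|)=\varepsilon$, and the terms of size $\varepsilon$ vanish at $\zeta=\infty$.

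The equation
\begin{equation}
\zeta F''+\beta F'-\tfrac12\kappa F=0
\label{bessel}
\end{equation}
has no nonzero rational solution for any constant $\beta$, as one sees at infinity. By (\ref{ab}) and (\ref{box2}) it follows that $\|a\|<\varepsilon$. The second equation (\ref{ab}) then gives
$$b\approx\mu\,\zeta^{-j},\qquad j=D/2+l-1,$$
where $j$ is a positive integer and $l$ is the degree of $\mu$ in ${\bf x}'$. Hence
$$(\dd b)^2=\tfrac12\Box(b^2)-b\,\Box b\approx-2j(D-2)\mu^2\zeta^{-2j-1}.$$

Up to $o(\varepsilon^2)$, the system (\ref{ab}) is
$$(\Box+2\kappa)a-2\omega b_t=(\dd b)^2,\qquad \Box b+2\omega a_t=0 .$$
Let $L=\omega\dd_t/\kappa+\dots$ be the power series in $\dd_t$ that solves $\kappa L=\omega\dd_t(1+L^2)$. It converges in the Gauss norm, because $\dd_t=o(1)$. Subtracting $L$ times the second equation from the first, we find for $F=a-Lb$ that
$$(\Box+2\kappa-2\omega\dd_tL)F=(\dd b)^2+o(\varepsilon^2).$$
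Thus $\|F\|\ge\varepsilon^2$, and (\ref{bessel}) excludes $\|F\|>\varepsilon^2$. So $F\approx\mu^2\tilde F(\zeta)$, where $\tilde F$ is rational and
$$\zeta\tilde F''+(D/2+2l)\tilde F'-\tfrac12\kappa\tilde F=\tfrac12j(D-2)\,\zeta^{-2j-1}.$$
The only possible pole of $\tilde F$ is $\zeta=0$, and at infinity $\tilde F$ decays as $\zeta^{-2j-1}$. So the order $\alpha$ of its pole is at least $2j+1$. But the coefficient of $\zeta^{-\alpha-1}$ gives $\alpha=D/2+2l-1=2j+1-D/2$. This contradiction shows that there are no rational solitons for $D>2$.

\section{$D=2$ solutions}

Let $\Sigma\subset\mathbb C^3$ be the surface $Q=0$ and let $\tau_j(y)$ be the roots of $Q$. Put $\xi_j=\tau-\tau_j$ and $k_j=d\xi_j$.

No $k_j^2$ vanishes identically. If it did, $k_j$ would be constant along its own integral curves. These would be straight null lines in $\Sigma$, whose directions are zeros of $Q_N$. By (D) the directions cannot fill the light cone, so the component would be a null plane. By (B) and (D) it would be $x^1\pm ix^2={\rm const}$. Such a plane has real points, contrary to (i).

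As for (\ref{ode2}), it follows that $u$ and $v$ both have simple poles on every component of $\Sigma$. So $Q$ has no multiple factors. Write $u=r/\xi+u_0+\dots$ and $v=r'/\xi+v_0+\dots$ at a root. The orders $\xi^{-3}$ and $\xi^{-2}$ of (\ref{uv}) give
$$\kappa rr'=-2k^2,\qquad 3\kappa(rv_0+r'u_0)=2\,\Box\xi+2k\cdot\dd\log k^2 .$$
Therefore
\begin{equation}
h\equiv2\,\Box\log Q-\kappa(uv-1)=\sum_j\frac{h_j}{\xi_j},\qquad h_j=\frac43\,\Box\xi_j-\frac23\,k_j\cdot\dd\log k_j^2 .
\label{h}
\end{equation}

\subsection{Exceptional curves}

The set $Q=(\dd Q)^2=0$ consists of finitely many curves, which we call \emph{exceptional}.

\medskip\noindent{\bf (E)} {\it Every exceptional curve has a null tangent.}

\medskip
Suppose that $\Gamma$ does not. Near a generic point of $\Gamma$ choose holomorphic coordinates $z_1,z_2,z_3$ such that $\Gamma=\{z_1=z_2=0\}$, $(\dd z_1)^2=(\dd z_2)^2=0$, and $\dd z_1\cdot\dd z_2=1$ on $\Gamma$. Take $e$ generic. We use sizes again, now for Puiseux series in $z_2\to0$ with $z_3$ as a parameter. In (\ref{h}) only the roots passing through $\Gamma$ give unbounded terms, and for them $\Box\xi_j=o(1/z_2)$.

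On a disc $z_1=z_2^{1+\delta}\zeta$ with $\delta\ge0$, the term $2\dd_{z_1}\dd_{z_2}$ dominates the linear part of (\ref{uv}). So if $u\approx z_2^lU(\zeta)$ and $v\approx z_2^{l'}V(\zeta)$ with $l+l'=-2-\delta$, then $U,V$ solve (\ref{ode2}) with
$$c'=0,\qquad c=\frac{\kappa}{2+2\delta},\qquad p=1+\frac{2+\delta}{2+2\delta},\qquad q=\frac{l'-l}{2+2\delta}.$$

Suppose first that some branch of $\Sigma$ is tangent along $\Gamma$ to $z_1=0$ or to $z_2=0$, say to the former. The branches tangent to $z_1=0$ are $z_1\approx\zeta_jz_2^{1+\delta_j}$ with $\zeta_j\ne0$ and $\delta_j>0$, and on them $k_j^2$ has order $z_2^{\delta_j}$. Let $\delta=\min\delta_j$. For $|z_2|^{1+\delta}\ll|z_1|\ll|z_2|$, formula (\ref{h}) gives
$$\kappa uv\approx\frac{2\sum\delta_j}{3z_1z_2}.$$
So $u$ and $v$ have no zeros or poles in this range. Up to factors depending on $z_3$, they are $z_1^\alpha z_2^\beta$ and $z_1^{-1-\alpha}z_2^{-1-\beta}$ there, with $\alpha$ an integer. The two equations (\ref{uv}) give $\alpha\beta=(1+\alpha)(1+\beta)$, that is, $\beta=-1-\alpha$.

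On the disc with exponent $\delta$ we therefore have $l-l'=(2\alpha+1)\delta\ne0$. Thus $q\neq0$ and $3/2<p<2$. But the terms $-2k_j^2/\xi_j^2$ of $2\,\Box\log Q$ give $UV$ a double pole at some $\zeta_j\ne0$. This contradicts (\ref{res}).

So all the roots through $\Gamma$, say $M$ of them, are $z_1\approx\zeta_jz_2$ with $\zeta_j\ne0,\infty$. Now $h_j=o(1/z_2)$. On the disc with $\delta=0$ we get $p=2$ and
$$cUV=\sum_{j=1}^M\frac{2\zeta_j}{(\zeta-\zeta_j)^2},$$
with $U,V$ regular at $\zeta=0$. Equation (\ref{wr}) reads $(\zeta^2W+q\zeta UV)'=qUV$. The bracket vanishes at 0 and at $\infty$, while a primitive of $UV$ changes by $-2M/c$ between these points. Hence $q=0$ and $W=0$.

Then $V$ is proportional to $U$, and $\zeta U''+2U'=c''U^3$ for some $c''\neq0$. A solution regular at 0 is determined by $U(0)$. The solutions $r/(\zeta-\zeta_0)$ with $c''r^2=2\zeta_0$ take every nonzero value there. So $UV$ has one pole, and (\ref{laur}) gives $M=1$. Thus $\Sigma$ is smooth along $\Gamma$ with a non-null normal, and $\Gamma$ is not exceptional. This proves (E).

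\subsection{Crossing planes}

Take coordinates $(\tau,y,Z)$ with weights $(1,1,w)$, $w\ge1$, such that the highest part $\tilde Q$ of $Q$ contains $\tau^N$. The product
$$\Pi=\prod_jk_j^2={\rm const}\cdot\frac{{\rm Res}_\tau\big(Q,(\dd Q)^2\big)}{({\rm Disc}_\tau Q)^2}$$
is a rational function of $y$ and $Z$. Let $\tilde\Pi$ be its leading term.

\medskip\noindent{\bf (F)} {\it Suppose that $\tilde\Pi(y,1)$ has neither a zero nor a pole at $y_0$, and that $y/Z^{1/w}$ does not tend to $y_0$ along any exceptional curve as $Z\to\infty$. Then near $y_0$ the roots of $\tilde Q(\tau,y,1)$ are holomorphic, and any two of them are identical or nowhere equal.}

\medskip
Put $Z=R^w$ and rescale $\tau$ and $y$ by $R$. For large $R$ the resultant has no zeros in a fixed small disc around $y_0$. On the boundary of this disc the normalized $\Pi$ converges to $\tilde\Pi$, so its winding number is zero. Hence the discriminant has no zeros in the disc either. The rescaled roots of $Q$ are therefore holomorphic, bounded and pairwise distinct there. The theorems of Montel and Hurwitz now give (F).

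Take all weights equal to 1, and let two planes of the cone $Q_N=0$ cross along a vector $\eta$. We claim that $\eta$ is null, provided that $\tilde\Pi$ is finite and nonzero at the projection of $\eta$ for generic $e$. Otherwise, by (E), $\eta$ is not an asymptotic direction of an exceptional curve. Choose $e$ so that the span of $e$ and $\eta$ contains no such direction, and choose $Z$ with $Z(e)=0$, $Z(\eta)=1$. Then (F) forbids the crossing.

A plane of the first kind contributes a nonzero constant factor to $\tilde\Pi$. Suppose that the two planes of the second kind are present. By (\ref{sound}), the part of $h$ of degree $-2$ is
$$h_{-2}=2\,\Box\log Q_N-2s\cdot\dd b_{-1}.$$
It is annihilated by $\Box_G$, because $G(k,k)=0$ for every plane. By (\ref{h}) its poles are simple. It has none on planes of the first kind, where $h_j=o(1/R)$. So $h_{-2}={\rm const}/{\bf x}^2$ in the rest frame of $s$, and $\Box_Gh_{-2}=0$ forces $h_{-2}=0$.

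By (\ref{h}) again, the factor contributed to $\tilde\Pi$ by each plane of the second kind is then constant along the null direction of that plane. Being homogeneous, it is a multiple of a power of $t$ on the plane. So it is finite and nonzero at the crossing vector $\eta=s$. By the claim $s$ is null, whereas (D) says it is timelike.

Thus all planes are of the first kind, and all crossing vectors are null. A plane with $k^2\ne0$ contains only two null directions. View the planes as lines in $\mathbb{CP}^2$. If three of them formed a triangle, any further line would have to meet each side at a vertex, and so would be a side. There would then be exactly three planes, whereas their number is even. So all planes contain a common null vector $\eta$. Since they come in conjugate pairs, $\eta$ may be taken real.

\subsection{Invariance along $\eta$}

Choose real coordinates with $\Box=2\dd_T\dd_Z-\dd_X^2$ and $\eta=\dd_Z$. Then $Q_N={\rm const}\cdot\prod_j(X-\zeta_jT)$, with at least two different slopes $\zeta_j$.

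Suppose that $Q$ depends on $Z$. Then for some $w>1$ its highest part $\tilde Q$, for the weights $(1,1,w)$ of $(X,T,Z)$, consists of $Q_N$ and some terms containing $Z$. For the roots $X_j(T,Z)$ of $Q$,
$$k_j^2=-1+2\,\dd_TX_j\,\dd_ZX_j\approx-1,$$
so $\tilde\Pi$ is constant. Along an exceptional curve $2\,dT/dZ=(dX/dZ)^2$, by (E). If $T\approx cZ^{1/w}$ with $c\ne0$, then $X=O(Z^{1/w})$, and the left side is larger than the right. Hence (F) applies at every $T\ne0$.

The roots $\tilde X_j(T)$ of $\tilde Q(X,T,1)$ thus branch only at 0 and $\infty$. They are bounded near 0 and equal $\zeta_jT+o(T)$ at infinity. So they are polynomials in a fractional power of $T$. When $\zeta_j\ne\zeta_l$, the difference $\tilde X_j-\tilde X_l$ can vanish only at $T=0$, and so it equals $(\zeta_j-\zeta_l)T$. Therefore $\tilde X_j-\zeta_jT$ does not depend on $j$. The sum of these functions is zero, since the coefficient of $X^{N-1}$ in $\tilde Q$ has weight 1 and cannot contain $Z$. So $\tilde Q=Q_N$, a contradiction.

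Hence $Q$ does not depend on $Z$. Then $k_j^2=-1$ and $\Box\xi_j=0$, so $h=0$ by (\ref{h}). It follows that $P\bar P$ does not depend on $Z$, and therefore neither does $P$.

If $s\cdot\eta=0$, then for fixed $T$ the system (\ref{uv}) is (\ref{ode1}) in the variable $X$. By (\ref{sol1}) it allows only one pole, while $u$ has $N\ge2$. So $s\cdot\eta\ne0$. Choose $n$ as in the Theorem. Then $u$ is a function of $n\cdot x$ and $\eta\cdot x$. For a plane with normal $k=n+\zeta\eta$, the condition $G(k,k)=0$ reads $2\zeta^2(s\cdot\eta)^2=\kappa$. The planes are not real, so $\kappa<0$.

Now redefine $X=\sqrt{-\kappa}\,n\cdot x$ and $T=\kappa\,\eta\cdot x/(2s\cdot\eta)$. For $u=\psi(X,T)$ we have $\Box u=\kappa\psi_{XX}$ and $2s\cdot\dd u=\kappa\psi_T$. So (\ref{uv}) becomes (\ref{nls}), and $Q_N={\rm const}\cdot(X^2+2T^2)^{N/2}$. Thus $\phi$ has the form (\ref{all}).

Conversely, the same substitution shows that (\ref{all}) solves (\ref{kg}). Conditions (i) and (ii) hold because $X$ and $T$ are coordinates on the plane $t=0$. Suitable $\eta$ and $n$ exist for every $s\ne0$. Rational rogue waves exist too, the simplest being that of Peregrine \cite{Per},
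$$\psi=1-\frac{4(1+2iT)}{1+2X^2+4T^2},$$
whose numerator and denominator have the degrees considered in \cite{YY}. The Theorem is proved.

\section{Conclusion}

Rational solitons of (\ref{kg}) on the plane wave background belong to the case $D=2$, $\lambda<0$ only. Each of them is a rogue wave of the NLS equation, carried rigidly along a light ray. For every $j\ge1$, Ohta and Yang \cite{OY} give rogue waves with $j-1$ complex parameters and positive denominators whose highest part, in our variables, is proportional to $(X^2+2T^2)^{j(j+1)/2}$. Formula (\ref{all}) turns all of them into solitons. For $D>2$ we did not use (i), so even singular solutions satisfying (ii) are absent.

Rationality is essential here. For $\kappa>0$, the solutions of (\ref{uv}) that do not depend on $t$ are travelling waves of the Gross-Pitaevskii equation. Nontrivial finite-energy waves exist for all $D\ge3$ \cite{Maris}. Since $s^0$ is free in that equation, the Theorem shows that in no dimension $D\ge2$ can a travelling wave have the form $1+P_1/P_2$ with (i) and (ii). Thus Pad\'e approximations of this form, such as those studied in \cite{Berloff}, are never exact.

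Two questions lie outside the Theorem. The first is the case $s=0$, where the background is a constant and every light-like cone is of the second kind. The second concerns denominators whose highest part is only semidefinite in the space variables. For them statement (C) is not available.

\end{document}
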